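\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Convergence to Translators in a Slab]
{Convergence to Translators for the Mean Curvature Flow of Complete Graphs over a Slab}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E10, 35K93, 35B40, 35C07}
\keywords{Mean curvature flow, translator, grim hyperplane, $\Delta$-wing, stability}

\begin{abstract}
We study the mean curvature flow of complete graphs over the slab $(-\frac\pi2,\frac\pi2)\times\R^{n-1}$, $n\ge2$. For $n=2$, Park recently showed that a convex graph at bounded distance from a {\it grim reaper plane} or a {\it $\Delta$-wing} subconverges to a translate of it. We remove the convexity, the bounded distance and the restriction on the dimension. For solutions which are Lipschitz along the slab on large scales, have an asymptotic cone and satisfy a mild growth condition at the boundary, every limit along a ray in space-time is a translator, with a velocity determined by the cone. Along almost every ray the solution converges to a grim hyperplane, and in $\R^3$ a convex corner of the cone produces a $\Delta$-wing. We also prove that grim hyperplanes in all dimensions $n\ge 2$, and $\Delta$-wings in $\R^3$, are asymptotically stable under arbitrarily large continuous perturbations vanishing at infinity.
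\end{abstract}

\maketitle

\section{Introduction}

Translators are among the basic special solutions of the mean curvature flow, and one would like to know which solutions they attract. We study this question for complete graphs over the slab
$$
\Omega:=I\times\R^{n-1},\qquad I:=(-b,b),\quad b:=\pi/2 .
$$
Writing the hypersurfaces as $z=u(x,y,t)$ with $(x,y)\in\Omega$, we have the problem
\begin{equation}\label{A}
\left\{
\begin{array}{ll}
\displaystyle u_t=\Q[u]:=\Delta u-\frac{D^2u(Du,Du)}{1+|Du|^2}, & (x,y)\in\Omega,\ t>0,\\[2mm]
u(x,y,t)\to+\infty, & |x|\to b,\ t\ge0,\\
u(x,y,0)=u_0(x,y), & (x,y)\in\Omega .
\end{array}\right.
\end{equation}
A {\it solution} is continuous for $t\geq0$ and smooth for $t>0$, and it satisfies the second line locally uniformly in $(y,t)$. The simplest solutions are the (tilted) {\it grim hyperplanes}
$$
G_q:=\lambda_q\,[t+g(x)]+q\cdot y,\qquad g(x):=-\ln\cos x,\quad \lambda_q:=\sqrt{1+|q|^2}.
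$$
There are also strictly convex translators in the slab \cite{BLT1,HIMW}, called {\it $\Delta$-wings} when $n=2$. In 2019, Hoffman, Ilmanen, Mart\'in and White \cite{HIMW}, using the work of Spruck and Xiao \cite{SX}, showed that these two families contain all complete translating graphs over strips in $\R^3$.

For curves, convergence to the grim reaper is known in many settings. In 1993, Altschuler and Wu \cite{AW} proved it for fixed boundary slopes, and in 2019, Lou, Wang and Yuan \cite{LWY} proved it for boundary slopes tending to infinity. Complete curves were treated by Wang and Wo \cite{WW} and by Choi, Choi and Daskalopoulos \cite{CCD}. In higher dimensions, Clutterbuck, Schn\"urer and Schulze \cite{CSS} proved in 2007 that the bowl soliton is stable under perturbations vanishing at infinity.

Much less is known in a slab when $n\ge2$. In 2026, de Lima and Ramos \cite{dLR} asked whether the grim reaper in $\R^{n+1}$ is dynamically stable. The closest result to ours is due to Park \cite{Park}: if $n=2$ and $u_0$ is {\it convex} and at {\it bounded distance} from a translator, then there is a solution which converges, along subsequences, to translates of that translator. The proof uses Hamilton's Harnack inequality, which needs convexity, and slabs of higher dimension are left open there.

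\medskip

Throughout this paper $n\ge2$, and we assume neither convexity nor mean convexity. The initial function $u_0\in C(\Omega)$ tends to $+\infty$ as $|x|\to b$ and satisfies two conditions. The first is that, for some $L>0$,
\begin{equation}\label{H1}
|u_0(x,y)-u_0(x,y')|\le L(1+|y-y'|),\qquad x\in I,\ y,y'\in\R^{n-1}.
\end{equation}
The second is that $u_0$ has an asymptotic cone: there are a positively $1$-homogeneous function $h$, a number $\gamma\in(0,\frac12)$ and, for each $\delta>0$, a constant $C_\delta$ such that
\begin{equation}\label{H2}
-\delta|y|-C_\delta\le u_0(x,y)-h(y)\le\delta|y|+C_\delta\exp\big[(\cos x)^{-\gamma}\big]\quad\text{in }\Omega .
\end{equation}
Then $h$ is $L$-Lipschitz. We call a solution {\it admissible} if $u(\cdot,t)$ satisfies \eqref{H1} with a constant independent of $t$. Put
$$
h_1(\eta):=\max_{|y-\eta|\le1}\Big\{h(y)+\sqrt{1-|y-\eta|^2}\Big\}.
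$$

\begin{thm}\label{thm:main}
Assume \eqref{H1} and \eqref{H2}. Then \eqref{A} has an admissible solution. Let $u$ be any admissible solution, and let $t_k\to\infty$ and $y_k/t_k\to\eta\in\R^{n-1}$. Then $u(0,y_k,t_k)/t_k\to h_1(\eta)$, the sequence
\begin{equation}\label{uk}
u_k(x,y,t):=u(x,y+y_k,t+t_k)-u(0,y_k,t_k)
\end{equation}
is precompact in $C^\infty_{loc}(\Omega\times\R)$, and each of its limits is a complete graph over $\Omega$ which translates with velocity $(0,\eta,h_1(\eta))$. If $h_1$ is differentiable at $\eta$, as it is for almost every $\eta$, then $u_k\to G_q$ with $q=Dh_1(\eta)$.
\end{thm}

In particular, when $h(y)=q\cdot y$ all these sequences converge to $G_q$. So grim hyperplanes attract unbounded sublinear perturbations, up to translations. When $n=2$, either $h$ is concave, in which case $h_1$ is $C^1$ and the theorem identifies the limit on every ray, or we are in the following situation.

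\begin{thm}\label{thm:wing}
In Theorem \ref{thm:main}, let $n=2$ and $h(y)=\max\{p_-y,p_+y\}$ with $p_-<p_+$. Put $\eta_*:=(\lambda_{p_-}-\lambda_{p_+})/(p_+-p_-)$. Then there are a function $a(s)=\eta_*s+o(s)$ and a $\Delta$-wing $W(x,y,t)$ with velocity $(0,\eta_*,h_1(\eta_*))$ such that
$$
u(x,y+a(s),t+s)-u(0,a(s),s)\to W(x,y,t)\quad\text{in }C^\infty_{loc}(\Omega\times\R),\quad\text{as }s\to\infty .
$$
\end{thm}

For bounded perturbations of these translators admissibility is automatic, and for decaying perturbations no translation is needed.

\begin{thm}\label{thm:stab}
Let $W(x,y,t)$ be a grim hyperplane $G_q$, or let $n=2$ and let $W$ be a vertically moving $\Delta$-wing over $\Omega$. Assume that $u_0-W(\cdot,0)$ is continuous and bounded. Then \eqref{H1} and \eqref{H2} hold, and every solution $u$ of \eqref{A} is admissible, with $u-W$ bounded. If moreover
\begin{equation}\label{decay}
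u_0(x,y)-W(x,y,0)\to0\qquad\text{as }|y|+g(x)\to\infty,
\end{equation}
then $u(\cdot,t)-W(\cdot,t)\to0$ in $C^\infty_{loc}(\Omega)$ as $t\to\infty$. For $W=G_q$ the convergence is also uniform in $\Omega$.
\end{thm}

This answers the question in \cite{dLR} affirmatively for $n\ge2$. For $n=1$ the conclusion fails, because a compactly supported bump shifts the limit \cite{Park}.

As in the study of curves in \cite{LWY}, we prove estimates which are interior in space and uniform in time, and then identify the entire limits. The zero number argument of that paper is not available for $n\geq2$. We use instead a maximum principle for ordered pairs of points, a variant of Kruzhkov's doubling of variables (cf.\ \cite{AC}). We then show that $u(0,y,t)$ obeys the eikonal equation on all large scales, with errors small enough to be summed over dyadic scales. The eikonal law is known for blow-downs of convex eternal flows in a slab \cite{BLT2}, where a conical blow-down is shown to force translation, and for reaction-diffusion fronts \cite{Wang}. Our last step adapts the sliding argument of Berestycki and Hamel \cite{BH}.

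Section 2 collects the known results we use and constructs two compact barriers. Section 3 proves the existence of admissible solutions. Section 4 contains the uniform estimates and the proofs of Theorems \ref{thm:main} and \ref{thm:wing}. Theorem \ref{thm:stab} is proved in Section 5.

\section{Translators and Barriers}

We write $Y=(y,z)\in\R^n$, and $\xi=(\xi',\xi_n)$ for other vectors in $\R^n$. The closed ball in $\R^n$ with center $Y$ and radius $R$ is $B(Y,R)$. The graph of $u(\cdot,t)$ is $M_t$, and its epigraph is $K_t$. We use three known results.

\begin{itemize}
\item[(F1)] A locally uniformly bounded family of smooth solutions of $u_t=\Q[u]$ in an open set of space-time is precompact in $C^\infty_{loc}$ (\cite{CM,EH2}).
\item[(F2)] Every Lipschitz function on $\R^n$ is the initial value of a global solution of $u_t=\Q[u]$ which is smooth for $t>0$ and has the same Lipschitz constant (\cite{EH1}). Such solutions obey the comparison principle (\cite{GGIS}).
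\item[(F3)] Let $n=2$, $P\in\R^2$ and $|P|>1$. Let a complete surface translate with velocity $(0,P)$ and be a graph in this direction over $I\times P^\perp$. Up to a translation in $Y$, it is either one of the two surfaces $\xi\cdot Y=g(x)$ with $|\xi|=\xi\cdot P=1$, or a uniquely determined strictly convex surface, the $\Delta$-wing (\cite{HIMW}).
\end{itemize}

Our barriers are built from the grim reapers $g_\mu(x):=\mu^{-1}g(\mu x)$, $|x|<b/\mu$, which satisfy $g_\mu''=\mu(1+g_\mu'^2)$.

\begin{lemma}\label{lem:bar}
Let $u$ solve \eqref{A}, and let $t\ge0$, $s\ge1$ and $0\le s'\le s$.
\begin{itemize}
\item[(i)] If $K_t$ is disjoint from $\bar I\times B(Y_0,(4n+2)\sqrt s)$, then $K_{t+s'}$ is disjoint from $\bar I\times B(Y_0,s')$.
\item[(ii)] Let $0<\delta\le\frac12$, $\mu=b/(b-\delta)$, $a\ge0$ and $R=s+\delta s+(n+2)\sqrt s+a$. If $[\delta-b,b-\delta]\times B(Y_0,R)$ lies in the interior of $K_t$, then $(x,Y_0)\in K_{t+s'}$ whenever $g_\mu(x)\le a$.
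\end{itemize}
Part {\rm(ii)} also holds for the solutions in {\rm(F2)}.
\end{lemma}

\begin{proof}
Suppose that the compact sets $\{\Phi(\cdot,s')\le0\}$ are disjoint from $M_{t+s'}$ at $s'=0$, but not for all $s'\le s$. At a first point of contact $D\Phi$ is parallel to the unit normal $\nu$, and
\begin{equation}\label{touch}
\Phi_{s'}-\tr_{TM}D^2\Phi=\Big(\frac{d}{ds'}-\Delta_M\Big)\Phi\le0 .
\end{equation}
In each case we choose $\Phi$ so that this is impossible.

(i) For $x\in\bar I$ take $\Phi=|Y-Y_0|-g_\mu(x)-\rho-cs'$, with
$$
\rho=4n\sqrt s,\qquad \mu=1-\frac1{4\sqrt s},\qquad c=1-\frac1{2\sqrt s}.
$$
Since $0\le g_\mu\le\frac43\ln(4\sqrt s)\le2\sqrt s$ on $\bar I$, the set $\{\Phi\le0\}$ starts outside $K_t$. At a contact point $|Y-Y_0|\ge\rho$ and $1-\nu_x^2=(1+g_\mu'^2)^{-1}$. So the left side of \eqref{touch} is at least $-c+\mu-(n-1)/\rho>0$. The set therefore stays outside $K_{t+s'}$, and (i) follows from $\rho+cs'\ge s'$.

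(ii) Take $\Phi=g_\mu(x)+\sqrt{s+|Y-Y_0|^2}+cs'-R$ with $c=1+\delta+(n+1)/\sqrt s$. The set $\{\Phi\le0\}$ starts inside $K_t$. At a contact point $1-\nu_x^2\le(1+g_\mu'^2)^{-1}$, also when $D\Phi=0$. As $\mu\le1+\delta$, the left side of \eqref{touch} is at least $c-\mu-n/\sqrt s>0$. So the set stays inside $K_{t+s'}$, and it contains the stated points.
\end{proof}

In particular, for $T>0$ and small $\delta>0$ there is $C=C(n,T,\delta)$ such that, for $t\le T$,
\begin{equation}\label{local}
\begin{aligned}
u(x,y,t)&\ge\inf\{u_0(x',y'):x'\in I,\ |y'-y|\le C\}-C, && |x|<b,\\
u(x,y,t)&\le\sup\{u_0(x',y'):|x'|\le b-\delta,\ |y'-y|\le C\}+C, && |x|\le b-2\delta .
\end{aligned}
\end{equation}

\section{Global Existence for (\ref{A})}

Complete graphical flows were constructed by approximation in \cite{SS,Park}. We need a construction which preserves \eqref{H1}.

\begin{lemma}\label{lem:exist}
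Under \eqref{H1} and \eqref{H2}, the problem \eqref{A} has an admissible solution.
\end{lemma}

\begin{proof}
Extend $u_0$ by $+\infty$ to a lower semicontinuous function on $\R^n$. For large $j$ the functions $u_0^j(X):=\inf_{X'}\{u_0(X')+j|X-X'|\}$ are Lipschitz, satisfy \eqref{H1}, and increase to $u_0$. By (F2) the corresponding solutions $u^j$ increase with $j$ and satisfy \eqref{H1} at all times. By the second line of \eqref{local} and (F1), they converge in $\Omega\times(0,\infty)$ to a smooth solution $u$ of the equation. At $t=0$, $u$ is lower semicontinuous as an increasing limit, and upper semicontinuous by comparison with small spheres in $K_0$.

It remains to check the boundary condition. The epigraphs $K^j_t$ decrease to a closed set $K^\infty_t$. A compact subset of space-time which misses the sets $K_t^\infty$ also misses the sets $K^j_t$ for large $j$. Comparison with large spheres thus gives $K^\infty_t\subset\{|x|\le b\}$.

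Fix $\rho,T>0$. For $|Y|\le\rho$ put $m:=\rho^2-|Y|^2$ and $w:=\eps e^{-At}m^2$. Take $\eps$ so small that $|Dw|\le1$ and $K_0$ misses $\{|Y|\le\rho,\ x\ge b-w(Y,0)\}$. For large $A$,
$$
\Q[w]-w_t\ge\eps e^{-At}\big[4\rho^2-4(n+1)m+Am^2\big]>0 .
$$
For $0<\delta<1$ consider the region $\{|Y|\le\rho,\ b+\delta-w\le x\le b+1\}$, $0\le t\le T$. For large $j$, the sets $K^j_t$ miss its initial slice and its faces $|Y|=\rho$ and $x=b+1$. By \eqref{touch} with $\Phi=b+\delta-w-x$, no first contact occurs on the remaining face. Letting $j\to\infty$ and $\delta\to0$, and arguing in the same way at $x=-b$, we get $|x|\le b-w(Y,t)$ on $K^\infty_t\cap\{|Y|\le\rho\}$. As $\rho$ and $T$ are arbitrary, $u\to\infty$ locally uniformly as $|x|\to b$.
\end{proof}

\section{Asymptotically Conical Solutions}

In this section $u$ is an admissible solution, with constant $L$, and $u_0$ satisfies \eqref{H2}. We put
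$$
f(y,t):=u(0,y,t).
$$
Constants $C$ depend only on $n$ and $L$.

\subsection{Uniform interior estimates}
We first show that the oscillation across the slab becomes universally bounded after a time proportional to its initial size. Define
$$
\omega_\eps(y):=\sup_{|x|\le b-\eps}u_0(x,y)-\inf_{|x|<b}u_0(x,y).
$$

\begin{lemma}\label{lem:osc}
There is $c_0=c_0(L)\in(0,\frac14)$ such that, for $0<\eps\le c_0$ and $t\ge25\,[\omega_\eps(y)+\ln(1/\eps)]$,
\begin{equation}\label{osc}
\begin{aligned}
u(x,y,t)-f(y,t)&\ge c_0\ln\frac1{b+\eps-|x|}-C, && |x|<b,\\
u(x,y,t)-f(y,t)&\le C\ln\frac{\pi}{b-\eps-|x|}, && |x|<b-\eps .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Set
$$
N:=L+1,\quad \kappa:=\frac1{15(1+N^2)},\quad c_0:=2e^{-\pi/\kappa},\quad \beta:=\pi-\eps,\quad\alpha:=\beta e^{-\pi/\kappa}\ge c_0 .
$$
Define $\phi$ on $(\alpha,\beta)$ by $\phi'(d)=\tan\big(\frac\pi2+\kappa\ln\frac d\beta\big)$ and $\min\phi=0$. Then $\phi\to\infty$ at both ends, and $\phi''=\frac\kappa d(1+\phi'^2)$. Since $\phi'\le\frac{\pi}{\kappa(\beta-d)}$ and the minimum point is less than $b$, we also have $\phi(d)\le\frac\pi\kappa\ln\frac\pi{\beta-d}$ for $d\ge b$.

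Write $d_i:=x_i+b$. For $0<d_1\le d_2$ and $\alpha<d_2<\beta$ put
$$
\Psi(d_1,d_2):=\phi(d_2)-\frac{d_1^2}{d_2}+c_0\ln(d_1+\eps).
$$
Fix $(y,t)$ as in the statement, and let $k(y'):=N\sqrt{(100nN)^2+|y'-y|^2}$. Then $k$ is convex, $|Dk|\le N$ and $\Delta k\le\frac1{100}$. For $0\le\tau\le t$ consider
$$
Z:=u(x_2,y_2,\tau)-u(x_1,y_1,\tau)-\Psi(d_1,d_2)-k(y_1)-k(y_2)+\frac{\tau}{25}.
$$
By admissibility,
\begin{equation}\label{Zb}
Z\le u(x_2,y,\tau)-u(x_1,y,\tau)-\Psi+2L-|y_1-y|-|y_2-y|+\frac\tau{25}.
\end{equation}
So $Z\to-\infty$ if $d_1\to0$, if $d_2$ tends to $\alpha$ or $\beta$, or if $|y_1|+|y_2|\to\infty$. Hence $Z$ attains its maximum.

Suppose that this happens with $\tau>0$ and $d_1<d_2$. The coefficient of $u_{xx}$ in $\Q[u]$ lies between $(1+u_x^2)^{-1}$ and $(1+|D_yu|^2)(1+u_x^2)^{-1}$. At $(x_2,y_2)$ we have $u_x=\Psi_2$, $|D_yu|\le N$ and $D^2u\le{\rm diag}(\Psi_{22},D^2k)$. Also $\Psi_{22}\le\phi''$, and $|\Psi_2-\phi'|\le1$ gives $1+\phi'^2\le3(1+\Psi_2^2)$. Therefore
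$$
u_t(x_2,y_2,\tau)\le\frac{3\kappa(1+N^2)}{d_2}+\frac1{100}=\frac1{5d_2}+\frac1{100}.
$$
At $(x_1,y_1)$ we have $u_x=-\Psi_1$ and $D^2u\ge{\rm diag}(-\Psi_{11},-D^2k)$, where
$$
-\Psi_1=\frac{2d_1}{d_2}-\frac{c_0}{d_1+\eps},\qquad -\Psi_{11}=\frac2{d_2}+\frac{c_0}{(d_1+\eps)^2}.
$$
As $c_0\le d_2$, we get $1+\Psi_1^2\le5+c_0^2(d_1+\eps)^{-2}\le-\frac52d_2\Psi_{11}$, and so
$$
u_t(x_1,y_1,\tau)\ge\frac2{5d_2}-\frac1{100}.
$$
Thus $Z_\tau\le-\frac1{5\pi}+\frac1{50}+\frac1{25}<0$ at the maximum, a contradiction.

So the maximum is attained at $\tau=0$ or on $d_1=d_2$. By \eqref{Zb} it is at most $\omega_\eps(y)+\ln(1/\eps)+C$ in the first case, and at most $C+t/25$ in the second. By the choice of $t$, $Z\le C+t/25$ everywhere. Taking $\tau=t$ and $y_1=y_2=y$ gives
$$
u(x_2,y,t)-u(x_1,y,t)\le\Psi(d_1,d_2)+C .
$$
The choice $x_2=0$ gives the first line of \eqref{osc} for $x\le0$. The choice $x_1=0$ gives the second line for $x\ge0$. The other cases follow by reflection in $x$.
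\end{proof}

Fix $\gamma'\in(2,1/\gamma)$. For $R\ge3$ and large $r$ put
$$
\eps_r:=(\ln r)^{-\gamma'},\qquad \mathcal D_r:=\{(y,t):|y|\le Rr,\ r/R\le t\le Rr\}.
$$
Since $\gamma\gamma'<1$, condition \eqref{H2} gives, uniformly for $|y|\le Rr$,
\begin{equation}\label{init}
u_0\ge h(y)-o(r)\ \text{ for }|x|<b,\qquad u_0\le h(y)+o(r)\ \text{ for }|x|\le b-\eps_r .
\end{equation}
So $\omega_{\eps_r}(y)=o(r)$. Consequently, for each fixed $R$ and all large $r$, \eqref{osc} holds in $\mathcal D_r$ with $\eps=\eps_r$.

\subsection{Finer estimates on large scales}
For a continuous function $\varphi$ on $\R^{n-1}$ let
$$
S_s\varphi(y):=\max_{|y'-y|\le s}\Big\{\varphi(y')+\sqrt{s^2-|y'-y|^2}\Big\}.
$$
This is the Hopf--Lax semigroup of the eikonal equation $\varphi_t=\sqrt{1+|D\varphi|^2}$. The subgraph of $S_s\varphi$ is the closed $s$-neighborhood of the subgraph of $\varphi$. In particular $S_sh(y)=sh_1(y/s)$. If $|\varphi(y)-\varphi(y')|\le L(1+|y-y'|)$, then
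\begin{equation}\label{Sd}
S_s\varphi\le S_{s+d}\varphi\le S_s\varphi+C(1+d),\qquad s,d\ge0 .
\end{equation}

\begin{lemma}\label{lem:HL}
Fix $R$. As $r\to\infty$,
\begin{equation}\label{macro}
f(y,t)=S_th(y)+o(r)\quad\text{uniformly in }\mathcal D_r .
\end{equation}
If $r$ is large, $s\ge1$ and $(y,t),(y,t+s)\in\mathcal D_r$, then
\begin{equation}\label{HL}
\big|f(y,t+s)-S_s[f(\cdot,t)](y)\big|\le E(s):=C(\sqrt s+\eps_rs).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ be as in \eqref{Sd}. We use two implications, whose hypotheses are needed only for $|y'-y|\le(4n+3)s$.
\begin{itemize}
\item[(a)] If $u(x,y',t)\ge\varphi(y')$ for $|x|<b$, then $f(y,t+s)\ge S_s\varphi(y)-C\sqrt s$.
\item[(b)] If $u(x,y',t)\le\varphi(y')$ for $|x|\le b-\delta$, where $0<\delta\le\frac12$, then $f(y,t+s)\le S_s\varphi(y)+C(\sqrt s+\delta s)$.
\end{itemize}
For (a), apply Lemma \ref{lem:bar}(i) at $Y_0=(y',\varphi(y')-C\sqrt s)$ for each $y'$ with $|y'-y|\le s$. For (b), let $s_*=s+\delta s+(n+2)\sqrt s$, apply Lemma \ref{lem:bar}(ii) with $a=0$ at $Y_0=(y,z)$ for each $z>S_{s_*}\varphi(y)$, and use \eqref{Sd}.

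Starting at time $0$ and using \eqref{init} with $\delta=\eps_r$, we obtain \eqref{macro}. Next use \eqref{osc} with a larger $R$. It gives $u\ge f-C$ for all $x$, and $u\le f+C\sqrt s$ for $|x|\le b-\delta$ with $\delta=\eps_r+\frac1{4\sqrt s}$. Now (a) and (b) give \eqref{HL}.
\end{proof}

Let $u_k$ be as in \eqref{uk}, and take $r=t_k$. By admissibility, \eqref{Sd} and \eqref{HL},
$$
|f(y,t)-f(y',t')|\le C(1+|y-y'|+|t-t'|)\quad\text{in }\mathcal D_r .
$$
Together with \eqref{osc}, this bounds $u_k$ locally uniformly. By (F1) the sequence is precompact. Let $U$ be a limit, and put $F(y,t):=U(0,y,t)$. Then, on all of $\Omega\times\R$,
\begin{gather}
c_0g(x)-C\le U(x,y,t)-F(y,t)\le Cg(x)+C,\label{U1}\\
|F(y,t)-F(y',t')|\le C(1+|y-y'|+|t-t'|),\label{U2}\\
F(\cdot,t+s)\ge S_s[F(\cdot,t)]-C\sqrt s,\qquad s\ge1.\label{U3}
\end{gather}

The point $P:=(\eta,h_1(\eta))$ has distance $1$ from the cone $\mathcal C:=\{z\le h(y)\}$. Define the compact set of unit vectors
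$$
\Xi:=\{P-Q:\ Q\in\mathcal C,\ |P-Q|=1\}.
$$
A nearest point $Q$ of a cone satisfies $(P-Q)\cdot Q=0$. Hence
\begin{equation}\label{xiP}
\xi\cdot P=1\qquad\text{for all }\xi\in\Xi .
\end{equation}
The set $\Xi$ describes the solution on the scale $t_k$. The next lemma carries this information down to bounded scales.

\begin{lemma}\label{lem:dir}
For every $(y,t)$ and $s\ge1$ there is a unit vector $\xi$ such that
$$
\dist(\xi,\Xi)\le Cs^{-1/4},\qquad F(y-s\xi',t-s)\ge F(y,t)-s\xi_n-C\sqrt s .
$$
\end{lemma}

\begin{proof}
Let $r=t_k$ be large, let $s_j:=2^js$, and define $J$ by $r/8<s_J\le r/4$. Start from $(y^0,t^0):=(y_k+y,t_k+t)$. For $0\le j\le J$ put $t^{j+1}:=t^j-s_j$, and let $y^{j+1}$ realize the maximum in $S_{s_j}[f(\cdot,t^{j+1})](y^j)$. Write $y^j-y^{j+1}=s_j(\xi^j)'$ with $|\xi^j|=1$ and $\xi^j_n\ge0$. All these points lie in $\mathcal D_r$ for a fixed $R$. By \eqref{HL}, the points $Y^j:=(y^j,f(y^j,t^j))$ satisfy
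\begin{equation}\label{step}
|Y^j-Y^{j+1}-s_j\xi^j|\le E(s_j).
\end{equation}

For $j<J$, apply \eqref{HL} over the time $3s_j$. It shows that $Y^j+(0,E(3s_j))$ lies on or above the graph of $S_{3s_j}[f(\cdot,t^{j+2})]$. So this point has distance at least $3s_j$ from $Y^{j+2}$. By \eqref{step},
$$
|\xi^j+2\xi^{j+1}|\ge3-CE(s_j)/s_j .
$$
Since $|\xi^j+2\xi^{j+1}|^2=9-2|\xi^j-\xi^{j+1}|^2$, we get $|\xi^j-\xi^{j+1}|\le C(s_j^{-1/4}+\sqrt{\eps_r})$. Summation gives
\begin{equation}\label{turn}
|\xi^j-\xi^0|\le C\big(s^{-1/4}+\sqrt{\eps_r}\,\ln r\big),\qquad 0\le j\le J .
\end{equation}
The last term tends to $0$ because $\gamma'>2$.

Pass to a subsequence such that $\xi^0\to\xi$, $t^{J+1}/r\to\tau\in[\frac12,\frac34]$ and $Y^{J+1}/r\to P_1$. By \eqref{macro}, $Y^0/r\to P$, and there is $Q\in\mathcal C$ with $|P_1-Q|=\tau$. Summing \eqref{step} gives $P-P_1=(1-\tau)\bar\xi$, where $\bar\xi$ is a limit of convex combinations of the $\xi^j$. Therefore
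$$
1\le|P-Q|\le(1-\tau)|\bar\xi|+\tau\le1 .
$$
Equality forces $\bar\xi=P-Q\in\Xi$, and \eqref{turn} gives $|\xi-\bar\xi|\le Cs^{-1/4}$. The second assertion is the limit of \eqref{step} with $j=0$.
\end{proof}

\subsection{Convergence to translators}
We now turn these approximate relations into an exact one.

\begin{lemma}\label{lem:slide}
If $V\in\R^n$ and $\sigma\ge\max_{\xi\in\Xi}\xi\cdot V$, then
$$
U(x,y+V',t+\sigma)\ge U(x,y,t)+V_n\qquad\text{in }\Omega\times\R .
$$
\end{lemma}

\begin{proof}
By continuity we may assume that $2\delta:=\sigma-\max_\Xi\xi\cdot V>0$.

\medskip\noindent
{\bf Claim 1}. There is an integer $j\ge1$ such that
\begin{equation}\label{far}
F(y+jV',t+j\sigma)\ge F(y,t)+jV_n\qquad\text{for all }(y,t).
\end{equation}

Take $\xi$ from Lemma \ref{lem:dir} with $s=j^{3/2}$. For large $j$, uniformly in $(y,t)$,
$$
|s\xi+j(V',V_n+\delta)|\le s+j(\sigma-\delta)+o(j)\le s+j\sigma .
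$$
Hence \eqref{U3}, applied from time $t-s$ to time $t+j\sigma$, gives
\begin{align*}
F(y+jV',t+j\sigma)&\ge F(y-s\xi',t-s)+s\xi_n+j(V_n+\delta)-C\sqrt s\\
&\ge F(y,t)+jV_n+j\delta-Cj^{3/4},
\end{align*}
and Claim 1 follows.

\medskip
By \eqref{U1}, \eqref{U2} and (F1), the translates $U(x,y+y_i,t+t_i)-F(y_i,t_i)$ form a precompact family. Their limits again satisfy \eqref{U1}, \eqref{U2} and \eqref{far}. For $0\le\theta<1$ put
$$
D_\theta(x,y,t):=U(x,y,t)+V_n-U(x+\theta,y+V',t+\sigma),
$$
and let $m:=\sup_{y,t}D_0(0,y,t)$. This is finite by \eqref{U2}.

\medskip\noindent
{\bf Claim 2}. $D_0\le m$ in $\Omega\times\R$.

Let $\theta>0$ and $0\le x<b-\theta$. By \eqref{U1} and \eqref{U2}, $D_\theta$ is bounded above and tends to $-\infty$ uniformly as $x\to b-\theta$. By precompactness $|U_x|\le C_1$ for $|x|\le1$, so $D_\theta\le m+C_1\theta$ on $x=0$.

Suppose that $\sup D_\theta>m+C_1\theta$, and translate along a maximizing sequence. For the limit solution, the corresponding function $D^*_\theta$ attains its maximum at a point $(x_*,0,0)$ with $0<x_*<b-\theta$. As a difference of two solutions, it solves a linear parabolic equation with no zeroth order term. By the strong maximum principle it is constant for $t\le0$. This contradicts its behavior as $x\to b-\theta$. Letting $\theta\to0$ proves Claim 2 for $x\ge0$, and the case $x\le0$ is symmetric.

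\medskip
Finally, translate along a maximizing sequence for $m$. In the limit $D_0^*\le m=D^*_0(0,0,0)$, so $D^*_0\equiv m$ for $t\le0$. Iterating this identity $j$ times from a time $t\le-j|\sigma|$ gives
$$
F^*(y+jV',t+j\sigma)=F^*(y,t)+jV_n-jm .
$$
By \eqref{far} we have $m\le0$, and the assertion follows from Claim 2.
\end{proof}

\noindent{\it Proof of Theorem} \ref{thm:main}.
Existence is Lemma \ref{lem:exist}, and the limit of $u(0,y_k,t_k)/t_k$ is given by \eqref{macro}. Precompactness was shown above. Each limit $U$ has complete graphs by \eqref{U1}. By \eqref{xiP}, Lemma \ref{lem:slide} applies to $(V,\sigma)=\pm(sP,s)$ with both signs. Thus
\begin{equation}\label{transl}
U(x,y+s\eta,t+s)=U(x,y,t)+sh_1(\eta),\qquad s\in\R ,
\end{equation}
so $U$ translates with velocity $(0,P)$.

Let $h_1$ be differentiable at $\eta$, with gradient $q$. For $\xi\in\Xi$, the ball $B(P-\xi,1)$ lies in the subgraph of $h_1$ and touches the graph at $P$. So $\Xi$ consists of the single vector $\xi=(-q,1)/\lambda_q$. Now Lemma \ref{lem:slide} applies to $\pm(V,\xi\cdot V)$ for every $V$, and gives $U=\varphi(x)+q\cdot y+\lambda_qt$. The equation becomes $[\arctan(\varphi'/\lambda_q)]'=1$. As $I$ has length $\pi$, this forces $\varphi'=\lambda_q\tan x$. Since $\varphi(0)=0$, every limit equals $G_q$. \hfill$\Box$

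\medskip
\noindent{\it Proof of Theorem} \ref{thm:wing}.
Here $h_1(\eta)=\max_\pm\{p_\pm\eta+\lambda_{p_\pm}\}$. With $\bar p:=\frac12(p_-+p_+)$, the function $h_1(\eta)-\bar p\eta$ has its only minimum at $\eta_*$. Let $a(s)$ minimize $f(y,s)-\bar py$ over $|y-\eta_*s|\le s$. By \eqref{macro}, $a(s)/s\to\eta_*$. So $f_y(a(s),s)=\bar p$ for large $s$.

Let $U$ be a limit of \eqref{uk} with $y_k=a(t_k)$. Lemma \ref{lem:slide} with $V=(0,\sigma)$, $\sigma>0$, gives $U_t\ge1$. So the graphs of $U(\cdot,t)$ foliate $I\times\R^2$, and by \eqref{transl} each of them is a smooth graph over $I\times P^\perp$. The unit vectors with $\xi\cdot P=1$ are $(-p_\pm,1)/\lambda_{p_\pm}$. By (F3), $U$ is a translate of $G_{p_-}$, of $G_{p_+}$, or of the $\Delta$-wing. The conditions
$$
U(0,0,0)=0,\qquad U_y(0,0,0)=\bar p
$$
exclude the first two. By strict convexity they also determine the translate of the $\Delta$-wing. Hence the limit does not depend on $\{t_k\}$. \hfill$\Box$

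\section{Perturbations of Translators}

In this section $u$ is any solution of \eqref{A}, not assumed to be admissible.

\subsection{A comparison principle}
A smooth function $v$ on $\Omega\times[0,\infty)$ is an {\it upper solution} if $v_t\ge\Q[v]$, and a {\it lower solution} if $v_t\le\Q[v]$. We call $v$ {\it regular} if $v_x=a\tan x$ for a function $a$ lying between two positive constants, and if $D_yv$, $D_y^2v$, $\cos x\,D_yv_x$ and $\cos^2x\,v_{xx}$ are bounded.

\begin{lemma}\label{lem:comp}
Let $u_0$ satisfy \eqref{H2}. If $v$ is a regular upper solution with $u_0\le v(\cdot,0)$, then $u\le v$. If $v$ is a regular lower solution with $u_0\ge v(\cdot,0)$, then $u\ge v$.
\end{lemma}

\begin{proof}
With $c=\cos x$ and $q=D_yv$ we have
\begin{equation}\label{Qv}
\Q[v]=\Delta_yv+\frac{(1+|q|^2)\,c^2v_{xx}-2(cv_x)\,q\cdot(cD_yv_x)-c^2D_y^2v(q,q)}{c^2(1+|q|^2)+(cv_x)^2}.
\end{equation}
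For regular $v$ all the quantities here are bounded, and the denominator is bounded away from $0$. Let $v^\mu(x,y,t):=v(\mu x,y,t)$ with $\mu$ near $1$. Using \eqref{Qv} with $c=\cos\mu x$, we find that
$$
|\Q[v^\mu](x,y,t)-\Q[v](\mu x,y,t)|\le A|\mu-1|,
$$
with $A$ independent of $\mu$. Likewise, adding to $v^\mu$ a function $k(y,t)$ with bounded $Dk$ and $D^2k$ changes $\Q$ by $O(|Dk|+|D^2k|)$.

Let $v$ be an upper solution, and fix $\mu>1$ and $T>0$. For $|x|<b/\mu$ and $t\le T$ put
$$
w:=v^\mu+A(\mu-1)t+k,\qquad k:=N\ln\Big(1+e^{\sqrt{1+|y|^2}+A't-R}\Big).
$$
By \eqref{local} and \eqref{H2}, $u$ grows at most linearly in $y$ in this region. So for large $N$ we have $u-w\to-\infty$ as $|y|\to\infty$ or $|x|\to b/\mu$. Since $|Dk|+|D^2k|\le C(n)k_t/A'$, $w$ is a strict upper solution for large $A'$, independently of $R$. Hence $u-w$ has no positive maximum. Letting $R\to\infty$ and then $\mu\to1$ gives $u\le v$.

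For a lower solution take $\mu<1$ and $w:=v^\mu-A(1-\mu)t-k$. This function is smooth up to $|x|=b$, where $u\to\infty$, and the same argument applies.
\end{proof}

\subsection{Convergence to grim hyperplanes}\label{sec:grim}
Let $u_0-G_q(\cdot,0)$ be bounded. Then \eqref{H1} and \eqref{H2} hold. By Lemma \ref{lem:comp}, $u-G_q$ is bounded, so $u$ is admissible.

Now assume \eqref{decay}. As for planar reaction-diffusion fronts \cite{MNT}, we use the Cole--Hopf transformation. On $\R^{n-1}$ put
$$
\chi^\pm(y,t):=\pm\delta\pm\frac12\ln\Big[1+B\Big(\frac T{T+t}\Big)^{\frac{n-1}2}e^{-\frac{|y|^2}{4(T+t)}}\Big].
$$
These functions satisfy $\chi^\pm_t=\Delta\chi^\pm\pm2|D\chi^\pm|^2$. For fixed $B$ and large $T$ we have $|D\chi^\pm|\le1/(2\lambda_q)$ and $|D^2\chi^\pm|\le1$. By \eqref{Qv},
$$
\Q[g+\chi]=1+\Delta\chi+\frac{\sin^2x\,|D\chi|^2-\cos^2x\,D^2\chi(D\chi,D\chi)}{1+\cos^2x\,|D\chi|^2}.
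$$
So $t+g+\chi^+$ is an upper solution and $t+g+\chi^-$ is a lower solution.

Let $\xi=(-q,1)/\lambda_q$, and let $Y^\perp$ be the projection of $Y$ onto $\xi^\perp\cong\R^{n-1}$. A rotation in $Y$ takes the graphs of these two functions to the hypersurfaces
$$
\xi\cdot Y-\chi^\pm(Y^\perp,t)=t+g(x).
$$
The $z$-derivative of the left side lies between $1/(2\lambda_q)$ and $3/(2\lambda_q)$. Hence they are the graphs of a regular upper solution $v^+$ and a regular lower solution $v^-$, and $|v^\pm-G_q|\le\lambda_q\sup|\chi^\pm(\cdot,t)|$.

By \eqref{decay}, $|\xi\cdot Y-g(x)|\le\delta$ on $M_0$ outside a compact set. Taking $B$ and then $T$ large, we get $v^-\le u_0\le v^+$ at $t=0$. Lemma \ref{lem:comp} gives
$$
\sup_\Omega|u-G_q|(\cdot,t)\le\lambda_q\delta+O\big(t^{-\frac{n-1}2}\big).
$$
As $\delta>0$ is arbitrary, $u-G_q\to0$ uniformly, and by (F1) also in $C^\infty_{loc}(\Omega)$.

\subsection{Convergence to $\Delta$-wings}
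Let $n=2$, $p>0$ and $\lambda=\lambda_p$. We use slowly varying barriers, in the spirit of those of Ninomiya and Taniguchi \cite{NT} for V-shaped fronts.

\begin{lemma}\label{lem:V}
There are $\beta,\kappa>0$, depending only on $p$, with the following property. For $B\ge0$ let
\begin{gather*}
\chi^+:=\frac1\kappa\ln\big(e^{\kappa py}+e^{-\kappa py}+Be^{-\kappa^2t}\big),\qquad
\chi^-:=py-\frac1\kappa\ln\big(1+Be^{-\kappa y-\kappa^2t}\big),\\
v^\pm_B:=\lambda\,[t+g(x)]+\chi^\pm-\beta\big[(\chi^\pm_y)^2-p^2\big]\cos x .
\end{gather*}
Then $|\chi_y^+|\le p\le\chi^-_y$, $v_B^+$ is a regular upper solution, and $v_B^-$ is a regular lower solution.
\end{lemma}

\begin{proof}
For $\chi=\chi^\pm$ and $\kappa\le1$ put
$$
\sigma:=\chi_y^2-p^2,\qquad \mathcal E:=|\chi_t|+|\chi_{yt}|+|\chi_{yy}|+|\chi_{yyy}| .
$$
We first check that $\mathcal E\le C(p)\kappa|\sigma|$.

For $\chi^+$, normalize the three terms in the logarithm to probabilities $\pi_+,\pi_-,\pi_0$ of the values $p,-p,0$. Then $\chi_y$ is the mean. If $\mathcal V$ is the variance, then $-\sigma=\mathcal V+p^2\pi_0$ and
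$$
\chi_t=-\kappa\pi_0,\qquad|\chi_{yt}|\le p\kappa^2\pi_0,\qquad\chi_{yy}=\kappa\mathcal V,\qquad|\chi_{yyy}|\le2p\kappa^2\mathcal V .
$$
For $\chi^-$ we have $\chi_y=p+\pi_1$ with $0\le\pi_1<1$. Here $\sigma\ge2p\pi_1$ and $\mathcal E\le4\kappa\pi_1$. So the bound holds in both cases, and $|\sigma|\le(p+1)^2$.

Fix $\beta>0$ with $2\lambda\beta+\beta(p+1)^2\le\frac12$. Write $c=\cos x$, $s=\sin x$ and $m=1+\chi_y^2=\lambda^2+\sigma$. For $v=v_B^\pm$ we have
$$
v_x=(\lambda+\beta\sigma c)\tan x,\qquad c^2v_{xx}=\lambda+\beta\sigma c^3,
$$
while $v_y-\chi_y$, $v_{xy}$, $v_{yy}$ and $v_t-\lambda$ are $O(\mathcal E)$. So $v$ is regular, and \eqref{Qv} gives
$$
\Q[v]-v_t=\sigma\,\frac{\lambda s^2(1-2\lambda\beta c-\beta^2\sigma c^2)+\beta mc^3}{mc^2+(\lambda+\beta\sigma c)^2s^2}+O(\mathcal E).
$$
The fraction has a positive lower bound depending only on $p$. For small $\kappa$ the right side therefore has the sign of $\sigma$.
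\end{proof}

Put $\underline W:=\lambda g(x)+p|y|$ and $\overline W:=v_0^+-\lambda t$. Both are independent of $t$, and
\begin{equation}\label{gap}
0\le\overline W-\underline W\le C(p)\,e^{-2\kappa p|y|}.
\end{equation}

\medskip
\noindent{\it Proof of Theorem} \ref{thm:stab}.
Grim hyperplanes were treated in Subsection \ref{sec:grim}. Let $W$ be a $\Delta$-wing with vertical speed $\lambda=\lambda_p>1$. We first work with $\underline W$ in place of $W(\cdot,0)$.

1. Let $u_0-\underline W$ be bounded. Then \eqref{H1} and \eqref{H2} hold with $h=p|y|$. Comparison with vertical translates of $G_p$, $G_{-p}$ and $v_0^+$ shows that $u-\lambda t-\underline W$ is bounded. So $u$ is admissible.

2. Assume also that $\sup_x|u_0-\underline W|\to0$ as $|y|\to\infty$. Given $\delta>0$, take $B$ so large that
$$
\max_\pm v^-_B(x,\pm y,t)-\delta\le u(x,y,t)\le v_B^+(x,y,t)+\delta
$$
holds at $t=0$. By Lemma \ref{lem:comp} it holds for all $t$. Let $t\to\infty$ and then $\delta\to0$. Every subsequential limit $W_*$ of $u(\cdot,t)-\lambda t$ then satisfies $\underline W\le W_*\le\overline W$.

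By Theorem \ref{thm:main} with $y_k=0$, $W_*$ is a complete translator with vertical speed $\lambda$. By (F3) and these bounds, it is a $\Delta$-wing. If a translate $W_*(x,y-a)+d$ obeys the same bounds, then \eqref{gap} gives $d-pa=d+pa=0$. So $W_*$ depends neither on the time sequence nor on $u$, and $u(\cdot,t)-\lambda t\to W_*$ in $C^\infty_{loc}(\Omega)$.

3. By Lemma \ref{lem:exist}, Step 2 applies to a solution with $u_0=\underline W$, so $W_*$ exists. By (F3) we may translate the coordinates so that $W=W_*+\lambda t$. By \eqref{gap}, the two hypotheses of the theorem then imply those of Steps 1 and 2, respectively, and the conclusions follow. \hfill$\Box$

\begin{remark}\rm
For bounded perturbations of a $\Delta$-wing, Step 1 shows that the shift $a(s)$ in Theorem \ref{thm:wing} is bounded. Together with Subsection \ref{sec:grim} and Theorem \ref{thm:main}, this gives the convergence modulo bounded translations of \cite{Park} for every solution and without convexity. When $n\ge3$ and $h_1$ is not differentiable at $\eta$, Theorem \ref{thm:main} determines the velocity of the limiting translators, but we do not claim that the limit is unique.
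\end{remark}

\end{document}
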